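\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\tX}{\tilde X}
\newcommand{\dt}{{\bullet}}
\newcommand{\K}{\mathrm{K}_0}
\newcommand{\V}{\mathscr{V}ar_{\C}}
\newcommand{\HS}{\mathscr{HS}}
\newcommand{\FHS}{\mathscr{FHS}}
\newcommand{\GHC}{\mathrm{GHC}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\begin{document}

\title{Coniveau, transposes and the Grothendieck group of varieties}
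\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a complex smooth projective variety $X$, the generalized Hodge
conjecture (GHC) predicts that the coniveau filtration on cohomology is
as large as Hodge theory permits, that is, equal to the level
filtration. Arapura and Kang \cite{AK} proved that these filtrations
give homomorphisms $\nu$ and $\lambda$ from $\K(\V)$ to a Grothendieck
group of filtered Hodge structures, and that GHC is true for $X$
exactly when $\nu([X])=\lambda([X])$. They deduced that each case of
GHC depends only on the class of $X$ in the completed Grothendieck
ring, and so is shared by $K$-equivalent varieties. This note gives a
simpler proof of their theorem and of these consequences.

The difficulty is the existence of $\nu$. By Bittner's theorem, it
amounts to a relation among the coniveau filtrations of $X$, a smooth
subvariety $Z$, the blow up $\tX$ along $Z$, and the exceptional
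divisor $E$. In \cite{AK} the filtration on the projective bundle
$E\to Z$ is computed by descending induction on the powers of the
tautological class, and the self-intersection formula for $E$ is then
applied. A second route combines the extension of coniveau to motives
\cite[\S3]{Arapura} with Manin's blow up formula \cite{Manin} (compare
\cite[\S4]{Bittner} and \cite{GS}). It is quicker to state, but the
computation is then carried out on Chow groups, inside Manin's theorem.
See also \cite{Nie} for an explicit filtered blow up formula.

Our observation is that no computation is needed. The Mayer--Vietoris
sequence gives a bijection from the cohomology of $\tX\sqcup Z$ to that
of $X\sqcup E$, induced by an algebraic cycle. By Poincar\'e duality,
the transposed cycle induces a bijection in the opposite direction.
Both respect coniveau, so a dimension count shows that the first is a
filtered isomorphism. The second does not even preserve degrees, but
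this does no harm if we count over all degrees at once. We thus avoid
the projective bundle formula, the self-intersection formula and
Manin's theorem; indeed the normal bundle of $Z$ never appears.

Varieties are over $\C$, and may have components of different
dimensions. Cohomology has rational coefficients, and
$H(X)=\bigoplus_iH^i(X)$. Filtrations are indexed by all of $\Z$. The
letters $X,Y,Z,T,W$ always denote smooth projective varieties.

\section{Filtrations and Grothendieck groups}

This section fixes notation and states the two theorems that we quote
in the proof of the main result. Both are also used in the original
proof.

The \emph{coniveau} filtration $N^pH^i(X)$ consists of the classes that
vanish on the complement of some closed algebraic subset of codimension
at least $p$. Let $S\subseteq X$ be a closed algebraic subset, and
$g:\tilde S\to X$ the disjoint union of resolutions of its components.
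Deligne \cite[8.2.8]{Deligne} proved that the kernel of
$H(X)\to H(X-S)$ is the image of the Gysin map $g_*$. Therefore
\begin{equation}\label{eq:deligne}
 N^pH^i(X)=\sum_{q\ge p}\ \sum_{g:W\to X} g_*H^{i-2q}(W),
\end{equation}
where $g$ runs over resolutions of irreducible subvarieties of
codimension $q$.

For a rational Hodge structure $H$, the \emph{level} filtration $\F^pH$
is the sum of all sub Hodge structures whose complexification lies in
the step $F^p$ of the Hodge filtration. Morphisms of Hodge structures
preserve it. By \eqref{eq:deligne}, $N^pH^i(X)$ is a sub Hodge
structure, and
\begin{equation}\label{eq:incl}
 N^pH^i(X)\subseteq\F^pH^i(X).
\end{equation}
Write $\GHC(H^i(X),p)$ for the assertion that \eqref{eq:incl} is an
equality. GHC for $X$ is this assertion for all $i$ and $p$.

Let $\HS$ be the category of finite sums $H=\bigoplus_iH^i$, with $H^i$
a polarizable rational Hodge structure of weight $i$. Let $\FHS$ be the
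category of pairs $(H,N^\dt)$, where $N^\dt$ is a finite descending
filtration of $H\in\HS$ by sub Hodge structures. Form the Grothendieck
groups $\K(\HS)$ and $\K(\FHS)$ with respect to direct sums. The rule
$H\mapsto(H,\F^\dt)$ induces a homomorphism
$\gamma:\K(\HS)\to\K(\FHS)$. The \emph{filtered Poincar\'e polynomial}
$$FP_{(H,N^\dt)}(t,u)=\sum_{i,p}\dim(N^p\cap H^i)\,t^iu^p$$
is additive, so it is defined on $\K(\FHS)$. (It is a formal series in
$u^{-1}$, which we only ever read one coefficient at a time.) One may
also impose relations for short exact sequences, where exactness in
$\FHS$ means exactness on every $N^p$. All proofs below remain valid,
since exact sequences in $\HS$ split and $FP$ is additive on exact
sequences.

Following \cite{AK}, put
$$[X]_{\HS}=\sum_i(-1)^i[H^i(X)],\qquad
  [X]_{\FHS}=\sum_i(-1)^i[(H^i(X),N^\dt)].$$
Bittner's theorem \cite[Theorem 3.1]{Bittner} presents $\K(\V)$ by the
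isomorphism classes of smooth projective varieties, with relations
$[\emptyset]=0$ and
\begin{equation}\label{eq:bittner}
 [\tX]+[Z]=[X]+[E].
\end{equation}
Here $\tX$ is the blow up of $X$ along a smooth closed subvariety $Z$,
and $E$ is the exceptional divisor.

\section{Transposes and blow ups}

Call a linear map $f:H(X)\to H(Y)$ \emph{algebraic} if
$$f(\alpha)=\pr_{Y*}(\pr_X^*\alpha\cup[\Gamma])$$
for some $\Q$-linear combination $\Gamma$ of subvarieties of
$X\times Y$, \emph{of any dimensions}. Pullbacks and Gysin maps are
algebraic, as are sums and composites of algebraic maps
\cite[\S16.1, \S19.2]{Fulton}. Reading $\Gamma$ as a cycle on
$Y\times X$ gives an algebraic map $f^t:H(Y)\to H(X)$, and the
projection formula gives
\begin{equation}\label{eq:adjoint}
 \int_Yf(\alpha)\cup\beta=\int_X\alpha\cup f^t(\beta).
\end{equation}
Since algebraic maps may shift degrees, we group the steps of the
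coniveau filtration by the value of $\ell=i-2p$:
$$C_\ell(X)=\bigoplus_pN^pH^{\ell+2p}(X)\subseteq H(X).$$
Thus $N^pH^i(X)=C_{i-2p}(X)\cap H^i(X)$, and
$C_\ell(X\sqcup Y)=C_\ell(X)\oplus C_\ell(Y)$.

\begin{lemma}\label{lemma:funct}
 Every algebraic map $H(X)\to H(Y)$ sends $C_\ell(X)$ into $C_\ell(Y)$.
\end{lemma}

\begin{proof}
 We claim that $C_\ell(X)$ is the span of the spaces $f(H^\ell(T))$,
 for all $T$ and all algebraic $f:H(T)\to H(X)$. The lemma then follows
 by composition.

 To see that $f(H^\ell(T))\subseteq C_\ell(X)$, we may take $T$ and $X$
 connected and $\Gamma$ irreducible, say of dimension $\dim X-p$. Then
 $f$ raises degrees by $2p$, and its values vanish outside
 $\pr_X(\Gamma)$, which has codimension at least $p$.

 Conversely, by \eqref{eq:deligne}, $N^pH^{\ell+2p}(X)$ is spanned by
 spaces $g_*H^{\ell-2(q-p)}(W)$ with $q\ge p$. Such a space is the
 image of $H^\ell(W\times\PP^{q-p})$ under the Gysin map of
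 $g\circ\pr_W$.
\end{proof}

\begin{lemma}\label{lemma:key}
 If an algebraic map $f:H(X)\to H(Y)$ is bijective, then it sends
 $C_\ell(X)$ onto $C_\ell(Y)$.
\end{lemma}

\begin{proof}
 By \eqref{eq:adjoint} and Poincar\'e duality, $f^t$ is bijective as
 well. By Lemma~\ref{lemma:funct}, $f$ embeds $C_\ell(X)$ in
 $C_\ell(Y)$, and $f^t$ embeds $C_\ell(Y)$ in $C_\ell(X)$. So these
 spaces have the same finite dimension.
\end{proof}

\begin{rmk}
 Lemma~\ref{lemma:funct} is known. It follows from \cite{AK2}, and the
 argument by composition of correspondences appears for instance in
 \cite[Lemma 2.3]{SS}. The sums $C_\ell$ are used in
 \cite[Proposition 1.1]{ACV} to compare derived equivalent varieties;
 there the inverse equivalence supplies an algebraic inverse.
 Lemma~\ref{lemma:key} is akin to the classical Cayley--Hamilton
 argument that an invertible algebraic endomorphism has an algebraic
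 inverse (compare \cite{Kleiman}), applied to $f^tf$. What we add is
 its use, on varieties of mixed dimension, in place of the blow up
 computation.
\end{rmk}

Now let $X$ be connected and $Z\subsetneq X$ smooth and closed. Let
$\sigma:\tX\to X$ be the blow up along $Z$, with exceptional divisor
$E$. Write $\iota:Z\to X$ and $j:E\to\tX$ for the inclusions, and
$\pi:E\to Z$ for the restriction of $\sigma$.

\begin{lemma}\label{lemma:blowup}
 For every $i$, the map
 $$\Psi:H^i(\tX)\oplus H^i(Z)\longrightarrow H^i(X)\oplus H^i(E),
   \qquad \Psi(a,b)=(\sigma_*a,\ j^*a-\pi^*b),$$
 is an isomorphism in $\FHS$ for the coniveau filtrations.
\end{lemma}

\begin{proof}
 The map $\sigma^*:H^i(X,Z)\to H^i(\tX,E)$ is an isomorphism, both
 sides being $H^i_c(X-Z)$. So the long exact sequences of the two pairs
 combine into a Mayer--Vietoris sequence
 $$\cdots\to H^i(X)\xrightarrow{(\sigma^*,\,\iota^*)}
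   H^i(\tX)\oplus H^i(Z)\xrightarrow{j^*-\pi^*}H^i(E)\to\cdots.$$
 As $\sigma$ is birational, $\sigma_*\sigma^*$ is the identity. Hence
 $(a,b)\mapsto\sigma_*a$ is a left inverse of $(\sigma^*,\iota^*)$. The
 sequence therefore breaks into short exact sequences, split by this
 left inverse. In other words, $\Psi$ is bijective.

 Summing over $i$, we get an algebraic bijection
 $H(\tX\sqcup Z)\to H(X\sqcup E)$. It identifies the spaces $C_\ell$ by
 Lemma~\ref{lemma:key}. It preserves degrees, so it identifies the
 spaces $N^pH^i=C_{i-2p}\cap H^i$. Finally, $\sigma_*$, $j^*$ and
 $\pi^*$ are morphisms of Hodge structures.
\end{proof}

\begin{cor}\label{cor:hom}
 The rules $\nu([X])=[X]_{\FHS}$ and $\lambda([X])=\gamma([X]_{\HS})$
 define homomorphisms $\nu,\lambda:\K(\V)\to\K(\FHS)$.
\end{cor}

\begin{proof}
 Both $[X]_{\FHS}$ and $[X]_{\HS}$ are additive on disjoint unions, so
 it suffices to check \eqref{eq:bittner} for $X$ connected. If $Z=X$,
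 then $\tX$ and $E$ are empty and the relation is trivial. Otherwise,
 take the alternating sum of the isomorphisms of
 Lemma~\ref{lemma:blowup}.
\end{proof}

\section{The main theorem}

\begin{thm}[Arapura--Kang]\label{thm:main}
 For a smooth projective variety $X$, these three conditions are
 equivalent:
 \begin{enumerate}
 \item[1.] $X$ satisfies GHC.
 \item[2.] The class $[X]\in\K(\V)$ is annihilated by $\nu-\lambda$.
 \item[3.] $FP_{[X]_{\FHS}}(t,u)=FP_{\gamma([X]_{\HS})}(t,u)$.
 \end{enumerate}
\end{thm}

\begin{proof}
 Under 1, the sums defining $\nu([X])$ and $\lambda([X])$ agree term by
 term, which gives 2. Applying $FP$ to 2 gives 3. For $\eta\in\K(\V)$,
 let $\delta_{i,p}(\eta)$ be $(-1)^i$ times the coefficient of $t^iu^p$
 in $FP_{\lambda(\eta)-\nu(\eta)}$. Then
 \begin{equation}\label{eq:defect}
  \delta_{i,p}([X])=\dim\F^pH^i(X)-\dim N^pH^i(X).
 \end{equation}
 By \eqref{eq:incl}, this number is zero exactly when $\GHC(H^i(X),p)$
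 holds. So 3 implies 1.
\end{proof}

The consequences drawn in \cite{AK} need only the homomorphisms
$\delta_{i,p}:\K(\V)\to\Z$. We localize them by shifting indices, as in
Teh \cite[\S3]{Teh}. Let $\LL$ be the class of the affine line.

\begin{lemma}\label{lemma:shift}
 We have $\delta_{i,p}(\LL\eta)=\delta_{i-2,p-1}(\eta)$ for all
 $\eta\in\K(\V)$.
\end{lemma}

\begin{proof}
 We may take $\eta=[X]$, so that $\LL\eta=[X\times\PP^1]-[X]$. Let
 $s:X\to X\times\PP^1$ be a constant section. The K\"unneth map
 $$H^i(X)\oplus H^{i-2}(X)(-1)\longrightarrow H^i(X\times\PP^1),
   \qquad(a,b)\mapsto\pr_X^*a+s_*b,$$
 is an isomorphism of Hodge structures. Hence it sends
 $\F^pH^i(X)\oplus\F^{p-1}H^{i-2}(X)$ onto $\F^pH^i(X\times\PP^1)$.
 Summed over $i$, it is an algebraic bijection
 $H(X\sqcup X)\to H(X\times\PP^1)$. Lemma~\ref{lemma:key} with
 $\ell=i-2p$ gives the same statement for $N$ in place of $\F$. Now use
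 \eqref{eq:defect}.
\end{proof}

Let $\M=\K(\V)[\LL^{-1}]$. Let $D^m\subseteq\M$ be the subgroup spanned
by the elements $[V]\LL^{-k}$, where $V$ is any variety and
$\dim V-k\le-m$. The completed Grothendieck ring is
$\hM=\varprojlim\M/D^m$.

\begin{cor}\label{cor:completion}
 Suppose that $[X]$ and $[Y]$ have the same image in $\hM$, or merely
 in $\M/D^1$. Then $\GHC(H^i(X),p)$ is equivalent to $\GHC(H^i(Y),p)$
 for every $i$ and $p$. In particular, GHC for $X$ is equivalent to GHC
 for $Y$.
\end{cor}

\begin{proof}
 By Lemma~\ref{lemma:shift}, the formula
 $\delta_{i,p}(\eta\LL^{-k})=\delta_{i+2k,p+k}(\eta)$ extends
 $\delta_{i,p}$ to $\M$. Let $i\ge0$, and let $[V]\LL^{-k}$ be a
 generator of $D^1$, so that $i+2k>2\dim V$. By resolution of
 singularities and induction on dimension, $[V]$ is an integral
 combination of classes of smooth projective varieties of dimension at
 most $\dim V$. These have no cohomology in degree $i+2k$. Hence
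 $\delta_{i,p}$ vanishes on $D^1$, and
 $\delta_{i,p}([X])=\delta_{i,p}([Y])$. Apply \eqref{eq:defect}.
\end{proof}

Connected varieties $X$ and $Y$ are \emph{$K$-equivalent} if they
receive birational morphisms from a common $W$, under which their
canonical bundles have isomorphic pullbacks. Kontsevich's theorem, a
consequence of the change of variables formula of motivic integration,
states that $K$-equivalent smooth projective varieties have the same
class in $\hM$; see \cite[Lemma 3.3]{DL} and \cite{Loo}. With it, we
recover the remaining results of \cite{AK}.

\begin{cor}
 If $X$ and $Y$ are $K$-equivalent, then $\GHC(H^i(X),p)$ is equivalent
 to $\GHC(H^i(Y),p)$ for every $i$ and $p$. This applies in particular
 to birational Calabi--Yau varieties.
\end{cor}

\begin{proof}
 Combine Kontsevich's theorem with Corollary~\ref{cor:completion}. In
 the Calabi--Yau case both canonical bundles are trivial, so any
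 resolution of the graph of a birational map serves as $W$.
\end{proof}

\end{document}
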